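\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\rev}{rev}
\newcommand{\rpi}{\overleftarrow{\pi}\!}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the Zsiflaw--Legeis theorem]
{A short proof of the Zsiflaw--Legeis theorem for arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reversed primes, arithmetic progressions, bilinear sums.}
\subjclass{Primary: 11A63; Secondary: 11L20, 11N05.}

\begin{abstract}
We give a short proof of the analogue of the Siegel--Walfisz theorem for
reversed primes in every base, a result of Bhowmik--Suzuki and of
Dartyge--Rivat--Swaenepoel. The earlier proofs rest on $L^{1}$-bounds for a
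digital exponential sum. We replace them by a mean square estimate which needs
only Parseval's identity and a pointwise bound on one block of digits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This paper concerns the distribution in residue classes of primes written
backwards. Bhowmik and Suzuki~\cite{BS1} found an asymptotic formula for bases
$g\ge31699$, and Chourasiya and Johnston~\cite{CJ} lowered the threshold to
$26000$. All bases were then reached, independently, by Bhowmik and
Suzuki~\cite{BS2} and by Dartyge, Rivat and Swaenepoel~\cite{DRS}. The later
refinement of Harm and Johnston~\cite{HJ} takes the exponential sum estimate of
\cite{BS2} as an input. Our purpose is to prove the result for all bases in a
simpler way.

Fix an integer $g\ge2$, and let $\varepsilon_{i}(n)\in\{0,\ldots,g-1\}$ be the
digits of $n=\sum_{i\ge0}\varepsilon_{i}(n)g^{i}$. Put
\[
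\rev_{L}(n)\coloneqq\sum_{0\le i<L}\varepsilon_{i}(n)g^{L-1-i}.
\]
If $g^{L-1}\le n<g^{L}$, then $\rev(n)\coloneqq\rev_{L}(n)$ is the digital
reverse of $n$. The qualitative statement is an analogue of Dirichlet's theorem.

\begin{theorem}[Telhcirid's theorem, {\cite[Theorem~1]{BS2}}]
\label{thm:T}
Let $g\ge2$, $q\ge1$ and $a$ be integers with $(a,q,g^{2}-1)=1$ and
$g\nmid(a,q)$. Then $\rev(p)\equiv a\md{q}$ for infinitely many primes $p$.
\end{theorem}

For the quantitative statement, which is the main theorem, let
\[
\rpi_{L}(a,q)\coloneqq\#\{g^{L-1}\le p<g^{L}\mid\rev(p)\equiv a\md{q}\}.
\]

\begin{theorem}[Zsiflaw--Legeis theorem, {\cite[Theorem~2]{BS2}}]
\label{thm:ZL}
For every integer $g\ge2$, there is $c_{0}>0$ such that
\[
\rpi_{L}(a,q)
=\frac{\rho_{g}(a,q)}{q}\frac{g^{L}}{\log g^{L}}
\biggl(1+O\biggl(\frac{1}{L}\biggr)\biggr)
+O\bigl(g^{L}\exp(-c_{0}\sqrt{L})\bigr)
\]
for all integers $L\ge1$, $a$ and $1\le q\le\exp(c_{0}\sqrt{L})$. Here
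\[
\rho_{g}(a,q)\coloneqq
\biggl(1-\one_{(q,g)\mid a}\frac{(q,g)}{g}\biggr)
\frac{(q,g^{2}-1)}{\varphi((q,g^{2}-1))}
\]
if $(a,q,g^{2}-1)=1$ and $g\nmid(a,q)$, and $\rho_{g}(a,q)\coloneqq0$ otherwise.
Both $c_{0}$ and the implicit constants can be computed effectively from $g$.
\end{theorem}

The proofs in \cite{BS2,DRS} follow the work of Mauduit and Rivat~\cite{MR10}
on the sum of digits of primes (see also \cite{MMR}). They expand the Type~II
sums into Fourier series and take absolute values, which calls for
$L^{1}$-bounds for the Fourier coefficients. In \cite{BS2}, these must beat
Cauchy--Schwarz on progressions modulo every divisor of a power of $g$, and
this is the longest part of the argument. The simplified accounts of
\cite{MR10} by Green~\cite{Green} in base $2$ and by Maynard~\cite{Maynard} in
large bases also use $L^{1}$-bounds.

We keep the first step of \cite{MR10}, in which differencing in $n$ removes the
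high digits of $mn$. We also borrow two ideas from the paper of Mauduit and
Rivat~\cite{MR15} on Rudin--Shapiro sequences: moving $m$ by multiples of a
power $P$ of $g$ freezes the low digits, and a pointwise Fourier bound is then
enough. Indeed, our Theorem~\ref{thm:exp} is of the same kind as their main
result, and we claim no novelty for its statement. In \cite{MR15}, however, the
surviving block of digits is detected by Vaaler's trigonometric polynomials,
and a long analysis of multiple exponential sums follows. The recent method of
M\"ullner and Shubin~\cite{MS} for several bases uses repeated truncations and
Gowers norms.

The new step here is a direct treatment of this block
(Lemmas~\ref{lem:lines} and~\ref{lem:mean_square}). For $m=\ell+sP$, the block
is $u+sy$ modulo a small power $W$ of $g$, where $u=[\ell n/P]$ and
$y\equiv n\md{W}$. Adding multiples of $P$ to $n$ moves $u$ and fixes $y$. In a
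mean square over $n$, positivity therefore lets us sum over $u$ and $y$
independently, with no error term, and Parseval's identity does the rest. The
$L^{1}$-bounds, the fourth moments behind them and the sums of reciprocal sines
all disappear, and composite bases need no separate care. Besides Chebyshev's
bounds, we quote only the large sieve and the prime number theorem to a fixed
modulus. The auxiliary estimate \cite[Theorem~3]{BS2}, whose explicit saving
comes from the lowest quarter of the digits, is neither used nor reproved.

After fixing notation, we set up weakly digital functions in
Section~\ref{sec:basic}. Sections~\ref{sec:I} and~\ref{sec:II} treat the Type~I
and Type~II sums, and Section~\ref{sec:primes} combines them. The digital
reverse enters in Section~\ref{sec:reverse}, where Theorems~\ref{thm:T}
and~\ref{thm:ZL} are proved.

\section{Notation}
\label{sec:notation}
Throughout, $p$ is a prime, and $\Lambda,\mu,\varphi,\tau$ are the von Mangoldt,
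M\"obius, Euler and divisor functions. We write $e(x)=\exp(2\pi ix)$, $[x]$ for
the integer part, $\|x\|$ for the distance to $\mathbb{Z}$, and $\one$ for an
indicator. A sum over $n\le x$ starts at $n=1$. All implicit constants, and the
positive constant $c$, which may change at each occurrence, are effective and
depend on $g$ alone.

\section{Basic properties of weakly digital functions}
\label{sec:basic}
Until the end of Section~\ref{sec:primes}, we fix integers $1\le w\le L$ and
arbitrary maps $\alpha_{0},\ldots,\alpha_{L-1}$ from $\{0,\ldots,g-1\}$ to
$\mathbb{R}$, and we put $W\coloneqq g^{w}$. For integers $j,\lambda\ge0$ with
$j+\lambda\le L$, the weakly digital functions of \cite{BS2} and their
exponential sums are
\[
f_{\lambda}^{[j]}(n)\coloneqq\sum_{0\le i<\lambda}\alpha_{j+i}(\varepsilon_{i}(n)),
\qquad
F_{\lambda}^{[j]}(\beta)\coloneqq
\frac{1}{g^{\lambda}}\sum_{0\le n<g^{\lambda}}e(f_{\lambda}^{[j]}(n)-\beta n).
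\]
The superscript is dropped when $j=0$. The function $f_{\lambda}^{[j]}$ is
$g^{\lambda}$-periodic. Separating the lowest $\lambda$ digits from the others
gives, for $\lambda+\nu\le L$,
\begin{equation}
\label{eq:split}
f_{\lambda+\nu}(n)=f_{\lambda}(n)+f_{\nu}^{[\lambda]}([n/g^{\lambda}]),
\qquad
F_{\lambda+\nu}(\beta)=F_{\lambda}(\beta)F_{\nu}^{[\lambda]}(g^{\lambda}\beta).
\end{equation}
All our savings are expressed through
\[
\delta\coloneqq\max_{0\le j\le L-w}\ \sup_{\beta\in\mathbb{R}}|F_{w}^{[j]}(\beta)|.
\]
Since $\sum_{0\le h<W}|F_{w}(h/W)|^{2}=1$, we have $W^{-1/2}\le\delta\le1$.

\section{The Type I sum estimate}
\label{sec:I}
The argument of this section is a standard one (cf.~\cite{FM,MR15,BS2}): the
large sieve handles the low digits, and the next block supplies the saving. We
use the large sieve in the form \cite[Chapter~27]{Davenport}
\begin{equation}
\label{eq:LS}
\sum_{d\le D}\sum_{\substack{0\le k<d\\(k,d)=1}}
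\biggl|\sum_{0\le n<X}z_{n}e\Bigl(-\frac{kn}{d}\Bigr)\biggr|^{2}
\ll(X+D^{2})\sum_{0\le n<X}|z_{n}|^{2}
\qquad(D,X\ge1,\ z_{n}\in\mathbb{C}).
\end{equation}

\begin{lemma}
\label{lem:I}
For $W^{14}\le x\le g^{L}$, we have
\[
S_{\mathrm{I}}\coloneqq
\sum_{m\le W^{4}}\max_{t\le x/m}\biggl|\sum_{n\le t}e(f_{L}(mn))\biggr|
\ll\delta x(\log x)^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $1\le t\le x$. Up to $O(W^{9})$ integers, $[1,t]$ is a union of at most
$x/W^{9}$ intervals $[iW^{9},(i+1)W^{9})$. Hence \eqref{eq:split} gives
\[
\sum_{n\le t}e(f_{L}(n)-\beta n)
\ll x|F_{9w}(\beta)|+W^{9}
\le\delta x|F_{8w}(\beta)|+W^{9}.
\]
Detecting the multiples of $m$ by additive characters, we deduce that
\[
S_{\mathrm{I}}\ll
\delta x\sum_{m\le W^{4}}\frac{1}{m}\sum_{0\le k<m}|F_{8w}(k/m)|+W^{13},
\]
and $W^{13}\le x/W\le\delta x$. A reduced fraction with denominator $d$ occurs
in the double sum with total weight $O((\log x)/d)$. By Cauchy--Schwarz and
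\eqref{eq:LS} with $X=D^{2}=W^{8}$, that sum is therefore
\[
\ll(\log x)\biggl(\sum_{d\le W^{4}}\frac{1}{d}\biggr)^{1/2}
\biggl(\sum_{d\le W^{4}}\sum_{\substack{0\le k<d\\(k,d)=1}}
|F_{8w}(k/d)|^{2}\biggr)^{1/2}
\ll(\log x)^{3/2}.\qedhere
\]
\end{proof}

\section{The Type II sum estimate}
\label{sec:II}
We need two elementary facts. For any integers $k$ and $b$,
\begin{equation}
\label{eq:fibre}
\text{the map $z\mapsto kz+b$ on $\mathbb{Z}/W\mathbb{Z}$
takes each value at most $(k,W)$ times,}
\end{equation}
and this multiplicity is small on average:
\begin{equation}
\label{eq:gcd}
\sum_{0\le k<W}(k,W)=\sum_{d\mid W}d\,\varphi(W/d)\le W\tau(W).
\end{equation}

\begin{lemma}
\label{lem:lines}
Let $0\le j\le L-w$ and regard $G(u)\coloneqq e(f_{w}^{[j]}(u))$ as a function
on $\mathbb{Z}/W\mathbb{Z}$. For integers $r\ge1$, $v$ and a set
$J\subseteq\{0,\ldots,W-1\}$, put
\[
T_{J,v}(u,y)\coloneqq\sum_{s\in J}G(u+sy+v+sr)\overline{G(u+sy)}.
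\]
Then
\[
\sum_{u,y\bmod W}|T_{J,v}(u,y)|^{2}\le r\tau(W)\delta^{2}W^{4}.
\]
\end{lemma}
\begin{proof}
Unrestricted sums run over $\mathbb{Z}/W\mathbb{Z}$. The Fourier coefficients
$\widehat{G}(h)=F_{w}^{[j]}(h/W)$ satisfy $|\widehat{G}(h)|\le\delta$ and
$\sum_{h}|\widehat{G}(h)|^{2}=1$. Multiplying two Fourier expansions, we get
\[
G(u+t)\overline{G(u)}=\sum_{k}A(t,k)e\Bigl(\frac{ku}{W}\Bigr)
\quad\text{with}\quad
A(t,k)\coloneqq
\sum_{h}\widehat{G}(h)\overline{\widehat{G}(h-k)}e\Bigl(\frac{ht}{W}\Bigr).
\]
For every $k$, Parseval's identity gives
\begin{equation}
\label{eq:A}
\sum_{t}|A(t,k)|^{2}
=W\sum_{h}|\widehat{G}(h)|^{2}|\widehat{G}(h-k)|^{2}\le W\delta^{2}.
\end{equation}
Now $T_{J,v}(u,y)=\sum_{k}\sum_{s\in J}A(v+sr,k)e(k(u+sy)/W)$. Orthogonality in
$u$ and $y$, followed by $2|zz'|\le|z|^{2}+|z'|^{2}$ and \eqref{eq:fibre}, yields
\begin{align*}
\sum_{u,y}|T_{J,v}(u,y)|^{2}
&=W^{2}\sum_{k}\sum_{\substack{s,s'\in J\\ks\equiv ks'\md{W}}}
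A(v+sr,k)\overline{A(v+s'r,k)}\\
&\le W^{2}\sum_{k}(k,W)\sum_{s}|A(v+sr,k)|^{2}.
\end{align*}
The last sum over $s$ is at most $rW\delta^{2}$ by \eqref{eq:fibre} and
\eqref{eq:A}. It remains to apply \eqref{eq:gcd}.
\end{proof}

The next lemma takes the place of the $L^{1}$-bounds.

\begin{lemma}[Mean square bound]
\label{lem:mean_square}
Let $2w\le\lambda\le L$ and $r\ge1$ be integers, $Q\coloneqq g^{\lambda}$ and
$1\le M<Q$. Put
\[
C_{r}(n)\coloneqq\sum_{m\le M}e\bigl(f_{\lambda}(m(n+r))-f_{\lambda}(mn)\bigr).
\]
Then
\[
\sum_{0\le n<Q}|C_{r}(n)|^{2}\le2r\tau(W)^{2}\delta^{2}Q^{3}.
\]
\end{lemma}
\begin{proof}
Let $P\coloneqq Q/W$, so that $W\mid P$, and use the notation of
Lemma~\ref{lem:lines} with $j=\lambda-w$. Write $m=\ell+sP$ with $0\le\ell<P$.
For given $\ell$, the variable $s$ runs over a set
$J(\ell)\subseteq\{0,\ldots,W-1\}$. By \eqref{eq:split},
\[
e(f_{\lambda}(mn))=e(f_{\lambda-w}(\ell n))\,G([\ell n/P]+sn),
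\]
where the first factor does not depend on $s$. The same holds with $n+r$ in
place of $n$, and $[\ell(n+r)/P]-[\ell n/P]$ lies in
$V(\ell)\coloneqq\{[\ell r/P],[\ell r/P]+1\}$. Thus Cauchy--Schwarz in $\ell$ gives
\begin{equation}
\label{eq:C}
|C_{r}(n)|^{2}\le
P\sum_{0\le\ell<P}\sum_{v\in V(\ell)}|T_{J(\ell),v}([\ell n/P],n)|^{2}.
\end{equation}

Next write $n=y+zP$ with $0\le y<P$ and $0\le z<W$. Then
\[
[\ell n/P]=[\ell y/P]+\ell z\quad\text{and}\quad n\equiv y\md{W}.
\]
We sum over $z$ by \eqref{eq:fibre}, and then over $y$, which covers each
residue modulo $W$ exactly $P/W$ times. For $T=T_{J(\ell),v}$, this and
Lemma~\ref{lem:lines} give
\[
\sum_{0\le n<Q}|T([\ell n/P],n)|^{2}
\le(\ell,W)\frac{P}{W}\sum_{u,y\bmod W}|T(u,y)|^{2}
\le(\ell,W)\,r\tau(W)\delta^{2}PW^{3}.
\]
Since $\sum_{0\le\ell<P}(\ell,W)\le P\tau(W)$ by \eqref{eq:gcd}, the sum of
\eqref{eq:C} over $n$ is at most $2r\tau(W)^{2}\delta^{2}P^{3}W^{3}$.
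\end{proof}

We reduce the Type~II sums to $C_{r}(n)$ by the differencing and carry argument
of \cite{MR10}, carried out on short intervals.

\begin{lemma}
\label{lem:II}
For real $M,N$ with $W^{2}\le M\le N$ and $MW<g^{L}$, and complex numbers
$|b_{n}|\le1$, we have
\[
S_{\mathrm{II}}\coloneqq
\sum_{m\le M}\max_{t\le N}\biggl|\sum_{n\le t}b_{n}e(f_{L}(mn))\biggr|
\ll MN\tau(W)^{1/2}\delta^{1/12}.
\]
\end{lemma}
\begin{proof}
Let $R\coloneqq[\delta^{-1/6}]$, so that $R\asymp\delta^{-1/6}$ and
$R^{2}\le W\le N$. Choose $Q=g^{\lambda}$ with $MR^{2}<Q\le gMR^{2}$. The
hypotheses ensure that $2w\le\lambda\le L$.

Let $B$ run over the intervals $\{iR+1,\ldots,iR+R\}$, $i\in\mathbb{Z}$,
contained in $[1,N]$. For $t\le N$, the range $n\le t$ consists of some of these
intervals and fewer than $R\le N/R$ further integers. For fixed $m\le M$, the
function $n\mapsto[mn/Q]$ is non-decreasing on $[1,N]$ with values in
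$[0,N/R^{2}]$. So it is constant on all but at most $N/R^{2}$ of the intervals,
and by \eqref{eq:split} the same is true of $f_{L}(mn)-f_{\lambda}(mn)$. Hence
\[
S_{\mathrm{II}}\le S'+\frac{2MN}{R}
\quad\text{with}\quad
S'\coloneqq\sum_{m\le M}\sum_{B}
\biggl|\sum_{n\in B}b_{n}e(f_{\lambda}(mn))\biggr|.
\]
Applying Cauchy--Schwarz in $(m,B)$ and expanding the square, we get
\[
(S')^{2}\le
\frac{MN}{R}\biggl(MN+2\sum_{1\le r<R}\sum_{n\le N}|C_{r}(n)|\biggr).
\]
As $C_{r}$ has period $Q$, Cauchy--Schwarz and Lemma~\ref{lem:mean_square} show
that
\[
\sum_{n\le N}|C_{r}(n)|
\le\Bigl(\frac{N}{Q}+1\Bigr)\sqrt{2r}\,\tau(W)\delta Q^{2}
\ll MNR^{5}\tau(W)\delta
\]
for $r<R$, because $Q\ll MR^{2}$ and $N+Q\ll NR^{2}$. Therefore
\[
S_{\mathrm{II}}^{2}\ll(MN)^{2}\bigl(R^{-1}+R^{5}\tau(W)\delta\bigr)
\ll(MN)^{2}\tau(W)\delta^{1/6}.\qedhere
\]
\end{proof}

\section{Exponential sums over primes}
\label{sec:primes}
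Vaughan's identity now combines the two estimates.

\begin{theorem}
\label{thm:exp}
For $W^{14}\le x\le g^{L}$, we have
\[
\sum_{n\le x}\Lambda(n)e(f_{L}(n))\ll x\,\tau(W)^{1/2}\delta^{1/12}(\log x)^{3},
\]
uniformly in $w$, $L$ and the maps $\alpha_{i}$.
\end{theorem}
\begin{proof}
Let the subscripts $\le$ and $>$ denote restriction to $n\le W^{2}$ and to
$n>W^{2}$. Expanding the Dirichlet convolution
$(\mu-\mu_{\le})*(\Lambda-\Lambda_{\le})*1$ gives Vaughan's identity
\[
\Lambda=\Lambda_{\le}+\mu_{\le}*\log{}-(\mu_{\le}*\Lambda_{\le})*1
+\mu_{>}*(\Lambda_{>}*1).
\]
Both functions in parentheses are at most $\log n$ in absolute value. The first
is supported on $n\le W^{4}$ and the second on $n>W^{2}$.

The first three terms contribute $\ll(W^{2}+S_{\mathrm{I}})\log x$, after
partial summation in the second. This is acceptable by Lemma~\ref{lem:I}, as
$W^{2}\le\delta x$.

In the last term, we distinguish whether or not the argument of $\mu_{>}$ is at
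most $\sqrt{x}$. If it is not, the other variable is. Each of the two parts is
thus at most
\[
(\log x)\sum_{W^{2}<m\le\sqrt{x}}\biggl|\sum_{n\le x/m}b_{n}e(f_{L}(mn))\biggr|
\]
for some $|b_{n}|\le1$. Cover the range of $m$ by $O(\log x)$ intervals
$(M/2,M]$ with $W^{2}\le M\le\sqrt{x}$. Since $MW<x\le g^{L}$,
Lemma~\ref{lem:II} applies to each of them with $N=2x/M$, and the theorem follows.
\end{proof}

\section{Application to the digital reverse}
\label{sec:reverse}
For integers $h$ and $q\ge1$, we take
\begin{equation}
\label{eq:seed}
\alpha_{i}(d)\coloneqq\frac{h}{q}\,dg^{L-1-i},
\quad\text{so that}\quad
f_{L}(n)=\frac{h\rev_{L}(n)}{q}.
\end{equation}
The following pointwise bound and the idea of its proof are known
(see \cite{DMRSS,BS2,DRS}).

\begin{lemma}[$L^{\infty}$-bound]
\label{lem:sup}
For the maps \eqref{eq:seed} with $q\nmid g^{L}(g^{2}-1)h$, and any
$1\le w\le L$, we have
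\[
\delta\ll\exp(-cw/\log q).
\]
\end{lemma}
\begin{proof}
Fix $0\le j\le L-w$ and $\beta\in\mathbb{R}$, and put
$\theta_{i}\coloneqq hg^{L-1-j-i}/q-\beta g^{i}$ for $0\le i<w$. Since
$|1+e(\theta)|=2\cos\pi\|\theta\|\le2-8\|\theta\|^{2}$, summing digit by digit gives
\[
|F_{w}^{[j]}(\beta)|
=\prod_{0\le i<w}\biggl|\frac{1}{g}\sum_{0\le d<g}e(d\theta_{i})\biggr|
\le\exp\biggl(-\frac{8}{g}\sum_{0\le i<w}\|\theta_{i}\|^{2}\biggr).
\]
Let $K\coloneqq[\log q/\log g]+2$, which is $O(\log q)$ since $q\ge2$. It is
enough to show that any $K$ consecutive indices include one with
$\|\theta_{i}\|\ge1/(2g(g+1))$. The numbers
\[
y_{i}\coloneqq g\theta_{i}-\theta_{i+1}=\frac{h(g^{2}-1)g^{L-2-j-i}}{q}
\qquad(0\le i\le w-2)
\]
satisfy $y_{i-1}=gy_{i}$, and $\|y_{i}\|\ge1/q$ by hypothesis. If the claim
failed for $i,\ldots,i+K-1$, then $\|y_{i}\|,\ldots,\|y_{i+K-2}\|$ would all be
less than $1/(2g)$. But $\|gy\|=g\|y\|$ whenever $\|y\|<1/(2g)$, so we would get
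$\|y_{i}\|=g^{K-2}\|y_{i+K-2}\|\ge g^{K-2}/q>1/g$, a contradiction.
\end{proof}

Write $\rpi_{L}(x,a,q)\coloneqq\#\{p\le x\mid\rev_{L}(p)\equiv a\md{q}\}$.

\begin{theorem}
\label{thm:reduce}
For integers $L,q\ge1$ and $a$, and for $2\le x\le g^{L}$, we have
\[
\rpi_{L}(x,a,q)=\frac{q_{0}}{q}\,\rpi_{L}(x,a,q_{0})
+O\biggl(x\exp\biggl(-c\,\frac{\log x}{\log(q+1)}\biggr)\biggr),
\]
where $q_{0}\coloneqq(q,g^{L}(g^{2}-1))$.
\end{theorem}
\begin{proof}
We start from
\[
\rpi_{L}(x,a,q)=\frac{1}{q}\sum_{0\le h<q}e\Bigl(-\frac{ha}{q}\Bigr)S(h)
\quad\text{with}\quad
S(h)\coloneqq\sum_{p\le x}e\Bigl(\frac{h\rev_{L}(p)}{q}\Bigr).
\]
The $h$ with $q\mid g^{L}(g^{2}-1)h$ are the multiples of $q/q_{0}$, and they
give the main term exactly. Take any other $h$, so that $q\ge2$. For
$g^{14}\le t\le g^{L}$, apply Theorem~\ref{thm:exp} and Lemma~\ref{lem:sup} with
$w=[\log t/(14\log g)]$. As $\tau(g^{w})\le(w+1)^{g}$, we obtain
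\begin{equation}
\label{eq:Lambda}
\sum_{n\le t}\Lambda(n)e\Bigl(\frac{h\rev_{L}(n)}{q}\Bigr)
\ll t^{1-c/\log q}(\log t)^{g+3},
\end{equation}
and this is trivial for $2\le t<g^{14}$. We may suppose that
$c\le\frac{1}{2}\log2$, so that the contribution $O(\sqrt{t})$ of higher prime
powers is absorbed. Partial summation then gives
$S(h)\ll x^{1-c/\log q}(\log x)^{g+3}$. Multiplying this by the $(g+3)$-th power
of Chebyshev's bound $S(h)\ll x/\log x$, we find
$|S(h)|^{g+4}\ll x^{g+4-c/\log q}$, which suffices.
\end{proof}

\begin{remark*}
Theorem~\ref{thm:reduce} has no restriction on $q$. In the range
$q\le\exp(c\log x/\log\log x)$ of \cite[Theorem~4]{BS2}, the logarithms in
\eqref{eq:Lambda} are absorbed directly, so the versions with weights
$\Lambda(n)$ and $\log p$ stated there follow in the same way.
\end{remark*}

What remains is a classical count (cf.~\cite[Section~11]{BS1}). We use the prime
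number theorem in the form
\begin{equation}
\label{eq:PNT}
\#\{p\le y\mid p\equiv b\md{d}\}
=\frac{1}{\varphi(d)}\int_{2}^{y}\frac{dt}{\log t}
+O\bigl(y\exp(-c\sqrt{\log y})\bigr)
\end{equation}
for $y\ge2$, $d\mid g^{2}-1$ and $(b,d)=1$; see \cite[Chapter~20]{Davenport}.
The constants are effective because $d$ is bounded in terms of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:ZL}]
We may assume $L\ge4$ and $c_{0}\le\frac{1}{4}$, so that $\log(q+1)\le\sqrt{L}$.
Theorem~\ref{thm:reduce} at $x=g^{L}-1$ and $x=g^{L-1}-1$ gives
\begin{equation}
\label{eq:reduced}
\rpi_{L}(a,q)=\frac{q_{1}q_{2}}{q}\,\rpi_{L}(a,q_{1}q_{2})
+O\bigl(g^{L}\exp(-c\sqrt{L})\bigr),
\end{equation}
where $q_{1}\coloneqq(q,g^{L})$ and $q_{2}\coloneqq(q,g^{2}-1)$ are coprime.

Since $g^{2}\equiv1\md{q_{2}}$, we have $\rev_{L}(p)\equiv g^{L-1}p\md{q_{2}}$.
The condition modulo $q_{2}$ therefore reads $p\equiv g^{L-1}a\md{q_{2}}$. If
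$(a,q_{2})>1$, no prime $p\ge g^{L-1}$ satisfies it, while $\rho_{g}(a,q)=0$,
and we are done. Suppose now that $(a,q_{2})=1$.

Let $k\coloneqq[\log q/\log2]+1$, so that $1\le k\le L$ and $q_{1}\mid g^{k}$.
For $0\le b<g^{k}$, the condition $\rev_{L}(n)\equiv b\md{g^{k}}$ prescribes the
top $k$ of the $L$ digits of $n\in[0,g^{L})$, so it defines an interval $I_{b}$
of length $g^{L-k}$. The $I_{b}$ with $g\nmid b$ partition $[g^{L-1},g^{L})$. By
\eqref{eq:PNT}, each of these contains
\[
\frac{g^{L-k}}{\varphi(q_{2})\log g^{L}}
\biggl(1+O\biggl(\frac{1}{L}\biggr)\biggr)
+O\bigl(g^{L}\exp(-c\sqrt{L})\bigr)
\]
primes $p\equiv g^{L-1}a\md{q_{2}}$. As $(q_{1},g)=(q,g)$, the Chinese remainder
theorem shows that the number of $b$ with $b\equiv a\md{q_{1}}$ and $g\nmid b$ is
\[
\frac{g^{k}}{q_{1}}\biggl(1-\one_{(q,g)\mid a}\frac{(q,g)}{g}\biggr),
\]
which vanishes exactly when $g\mid(a,q)$. Inserting the product of the last two
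displays into \eqref{eq:reduced}, we obtain
\[
\rpi_{L}(a,q)
=\frac{\rho_{g}(a,q)}{q}\frac{g^{L}}{\log g^{L}}
\biggl(1+O\biggl(\frac{1}{L}\biggr)\biggr)
+O\bigl(g^{L+k}\exp(-c\sqrt{L})\bigr),
\]
with $c$ independent of $c_{0}$. Since
$g^{k}\le g\exp(c_{0}\sqrt{L}\log g/\log2)$, the theorem follows on taking
$c_{0}$ small enough in terms of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
The hypotheses give $\rho_{g}(a,q)>0$. Let $L\to\infty$ in Theorem~\ref{thm:ZL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS1}
G.~Bhowmik and Y.~Suzuki,
\emph{On Telhcirid's theorem on arithmetic progressions},
arXiv:2406.13334 (2024).

\bibitem{BS2}
G.~Bhowmik and Y.~Suzuki,
\emph{The Zsiflaw--Legeis theorem for arbitrary bases},
arXiv:2507.08714 (2025).

\bibitem{CJ}
S.~Chourasiya and D.~R.~Johnston,
\emph{Power-free palindromes and reversed primes},
arXiv:2503.21136 (2025).

\bibitem{DMRSS}
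C.~Dartyge, B.~Martin, J.~Rivat, I.~E.~Shparlinski and C.~Swaenepoel,
\emph{Reversible primes},
arXiv:2309.11380 (2023).

\bibitem{DRS}
C.~Dartyge, J.~Rivat and C.~Swaenepoel,
\emph{Prime numbers with an almost prime reverse},
arXiv:2506.21642 (2025).

\bibitem{Davenport}
H.~Davenport,
\emph{Multiplicative Number Theory}, 3rd ed.,
Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{FM}
\'E.~Fouvry and C.~Mauduit,
\emph{M\'ethodes de crible et fonctions sommes des chiffres},
Acta Arith. \textbf{77} (1996), 339--351.

\bibitem{Green}
B.~Green,
\emph{Three topics in additive prime number theory},
arXiv:0710.0823 (2007).

\bibitem{HJ}
M.~Harm and D.~R.~Johnston,
\emph{The reverse Goldbach problem and a refined Zsiflaw--Legeis theorem},
arXiv:2605.21876 (2026).

\bibitem{MMR}
B.~Martin, C.~Mauduit and J.~Rivat,
\emph{Th\'eor\`eme des nombres premiers pour les fonctions digitales},
Acta Arith. \textbf{165} (2014), 11--45.

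\bibitem{MR10}
C.~Mauduit and J.~Rivat,
\emph{Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers},
Ann. of Math. (2) \textbf{171} (2010), 1591--1646.

\bibitem{MR15}
C.~Mauduit and J.~Rivat,
\emph{Prime numbers along Rudin--Shapiro sequences},
J. Eur. Math. Soc. \textbf{17} (2015), 2595--2642.

\bibitem{Maynard}
J.~Maynard,
\emph{Digits of primes},
arXiv:1910.13402 (2019).

\bibitem{MS}
C.~M\"ullner and A.~Shubin,
\emph{Prime numbers in several bases},
arXiv:2612.37592 (2026).

\end{thebibliography}

\end{document}
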